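\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
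\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{An operad of Whitehead products and Steenrod's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simply connected torsion-free graded commutative ring of finite type is the integral cohomology ring of a space if, for each prime $p$, either all products of $p$ elements of positive degree vanish or all products of two such elements are divisible by $p^2$ (by $2^7$ if $p=2$ and by $3^3$ if $p=3$). There is no further condition on the degrees, the generators or the relations.
\end{abstract}

\maketitle

\section{Introduction}

Steenrod's problem~\cite{St} is to determine the graded commutative rings that arise as the cohomology of a space. Over $\Q$ the simply connected case was settled by Quillen~\cite{Q}. Every algebra of finite type arises, and a space is obtained by attaching cells along Whitehead products read off from the multiplication table. Over $\Z$, cohomology operations impose constraints that depend delicately on the degrees of the generators. For polynomial rings the answer is known through work of Notbohm~\cite{N} and of Andersen and Grodal~\cite{AG}, and only a restricted list of degrees survives.

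Beyond the polynomial case, existence theorems have been proved one family at a time. Monomial rings generated in degree $2$ were realized by Davis and Januszkiewicz~\cite{DJ}, Trevisan~\cite{Tr}, and Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}. Stanley--Reisner rings with generators of higher degree were studied by Takeda~\cite{Ta}, Stanley and Takeda~\cite{ST}, and Hu and Stanley~\cite{HS}. So and Stanley~\cite{SS} realized monomial rings modulo torsion. Our starting point is the paper of So, Stanley and Theriault~\cite{SST}. They use weighted polyhedral products to realize a family of orders in the rational cohomology of a product of spheres, and they ask which other orders are realizable.

Much less is known for arbitrary rings. The obstruction theories of Blanc~\cite{Bl} and of Biedermann, Raptis and Stelzer~\cite{BRS} start from a given action of the Steenrod algebra and leave a sequence of obstructions to be evaluated. The theories of Dwyer~\cite{Dw} and Anick~\cite{An} extend Quillen's to subrings of $\Q$, but the primes that must be inverted grow with the gap between the lowest and highest degrees in the ring. We give a criterion in which the degrees play no role.
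\smallskip

\noindent
\textbf{Steenrod's problem for short or divisible products.}
Throughout, $R$ is a subring of $\Q$ and $A$ is a graded commutative $R$-algebra such that $A^0=R$, $A^1=0$ and each $A^n$ is a free $R$-module of finite rank. Let $I$ be the ideal of elements of positive degree. The \emph{cup length} of $A$ is the supremum of those $\ell$ with $I^\ell\neq0$. We call $A$ \emph{realizable} if $A\cong H^*(X;R)$ for a simply connected CW complex $X$ of finite type. Put
\[e_2=7,\qquad e_3=3,\qquad e_p=2\quad\text{for }p\geq5.\]

\begin{theorem}\label{main}
Suppose that for every prime $p$ which is not invertible in $R$,
\[I^p=0\qquad\text{or}\qquad I^2\subseteq p^{e_p}I.\]
Then $A$ is realizable, by a complex with one cell for each element of a basis of $A$.
\end{theorem}

For $R=\Q$ the hypothesis is empty and this is Quillen's theorem. The two alternatives resemble the two ranges in which Lazard's correspondence between Lie rings and groups holds, namely nilpotency class less than $p$ and brackets divisible by $p$~\cite{La1,La2}. Neither alternative bounds the dimension of $A$, and the second does not bound the cup length. For instance, whatever the degrees of its generators, a polynomial algebra over $\Z_{(p)}$ has the realizable subalgebra $\Z_{(p)}\oplus p^{e_p}I$.

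It follows that every ring is realizable up to an error controlled by its cup length alone, and the size of this error is determined almost exactly. Let $N_\ell=\prod_{p\leq\ell}p^{e_p}$.

\begin{corollary}\label{scaling}
Let $\ell\geq2$.
\begin{itemize}
\item[(a)] Every $R$-algebra of cup length at most $\ell$ is realizable if and only if $\ell!$ is invertible in $R$.
\item[(b)] If $R=\Z$ and $A$ has cup length at most $\ell$, then the subring $\Z\oplus N_\ell I$ is the integral cohomology ring of a space.
\item[(c)] Any positive integer that can replace $N_\ell$ in {\rm(b)} is divisible by $\prod_{p\leq\ell}p$.
\end{itemize}
\end{corollary}

The consequences for the orders considered in~\cite{SST} are recorded in Corollary~\ref{orders}.
\smallskip

\noindent
\textbf{An operad of Whitehead products.}
If one imitates Quillen's construction integrally, the obstruction to attaching a cell lies in an unstable homotopy group whose torsion grows with the degrees. We avoid these groups by making the attaching maps out of natural operations only. Such operations form an operad $\cO$ of pointed spaces which acts on every double loop space (Section~\ref{sec:operad}). We build an $\cO$-algebra that carries the grading of $A$ as an extra label. In each grade the problem then lies in the stable range, and an obstruction involving $w$ cells lies at most $w-3$ degrees above the bottom cell (Section~\ref{sec:spaces}).

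Three sources of obstructions remain. They are the homology of $\cO$ above its Lie part, the homology of symmetric groups, and the stable homotopy groups of spheres. The first two are treated in Section~\ref{sec:chains} and the third in Section~\ref{sec:spectra}. None of them contributes at $p$ when $w<p$. In general each costs a power of $p$ whose exponent is linear in $w$, and the divisibility of the products pays for this. The primes are assembled in Section~\ref{sec:main}.

Several ideas are borrowed. Brunnian words appear as natural operations on loop spaces in work of Cohen~\cite{Co}. Splitting off the Lie part by the eigenvalues of an automorphism is Sullivan's formality argument~\cite{Su}, which was adapted to torsion coefficients by Cirici and Horel~\cite{CH}. The operad $\cQ$ in Section~\ref{sec:chains} is an instance of a construction of Berthelot and Ogus~\cite[\S8]{BO}. Using divisibility by $p$ to push obstructions above the Adams vanishing line is the idea behind Burklund's multiplications on Moore spectra~\cite{Bu}.

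The conditions in Theorem~\ref{main} are sufficient and not necessary. We do not know whether $e_p$ can be lowered to $1$, and the method does not allow generators of degree one.
\medskip

\noindent
\textbf{Glossary of notation.}
\begin{itemize}
\item $\cO$, $\cO_\Lambda$, the operad of Whitehead products and its localization: Section~\ref{sec:operad};
\item $\cN_\Lambda$, the desuspended chains on $\cO_\Lambda$: Definition~\ref{def:N};
\item $\cF$, the part of $\cN_\Lambda$ fixed by a power map: Definition~\ref{def:F};
\item $\epsilon$, $\iota$, the map from $\cN_\Lambda$ to the Lie operad and its rational section: Proposition~\ref{homology} and Lemma~\ref{fixed};
\item $W(Y)$, the cells of an algebra $Y$: start of Section~\ref{sec:spaces};
\item $V$, $\LL$, the dual of $I$ and Quillen's Lie algebra: before Definition~\ref{def:model};
\item $\wt$, $\Lambda_t$, weights and a filtration of $\Lambda$: Definition~\ref{def:weights}.
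\end{itemize}

\section{Construction of the operad}\label{sec:operad}

In this section we construct $\cO$ and locate the Lie operad in its chains. Spaces are simplicial sets, $S^1=\Delta^1/\partial\Delta^1$, and $\Lambda$ is a subring of $\Q$. We write $\Lie$ for the Lie operad, with coefficients determined by the context. Recall that $\Lie(w)$ is free of rank one over the group ring of $\Sigma_{w-1}$.

Let $F(K)\simeq\Omega\Sigma K$ be Milnor's free simplicial group on a pointed space $K$~\cite{Mi}, and let $F_w=F(S^1\vee\cdots\vee S^1)$, with $w$ circles. For a simplicial group $G$ put $UG=\Map_*(S^1,G)$. This is a simplicial group under pointwise multiplication, and it is a model for $\Omega^2BG$. Since $(UG)^w$ is the space of homomorphisms $F_w\to G$, composition gives natural maps
\[UF_w\times(UG)^w\longrightarrow UG,\qquad(\theta,x_1,\ldots,x_w)\mapsto\theta(x_1,\ldots,x_w).\]
Let $\Br_w\subseteq F_w$ be the subgroup of \emph{Brunnian} words, that is, the intersection of the kernels of the $w$ maps $F_w\to F_{w-1}$ that collapse one circle.

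\begin{definition}
Let $\cO(w)=U\Br_w$ for $w\geq2$. Let $\cO(1)=S^0$ consist of the trivial and the identity operations, and let $\cO(0)=*$.
\end{definition}

For $\theta\in\cO(w)$ we have $\theta(x_1,\ldots,x_w)=1$ as soon as $\theta$ or some $x_i$ is $1$. So substitution makes $\cO$ an operad in pointed spaces under the smash product, and $UG$ is naturally an $\cO$-algebra.

Write $\gamma_k$ for the lower central series. Replacing $F_w$ by the degreewise completion $F_w^\Lambda=\lim_k\,(F_w/\gamma_kF_w)\otimes\Lambda$ gives an operad $\cO_\Lambda$, with maps $\cO\to\cO_\Lambda\to\cO_\Q$. By~\cite[Chapters IV and V]{BK} we have $\pi_*F_w^\Lambda\cong\pi_*F_w\otimes\Lambda$. The completed groups have natural power maps $x\mapsto x^r$ for $r\in\Lambda^\times$. Hence $\Lambda^\times$ acts on the operad $\cO_\Lambda$ by
\[\phi_r(\theta)(x_1,\ldots,x_w)=\theta(x_1^r,\ldots,x_w^r)^{1/r}.\]

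\begin{definition}\label{def:N}
Let $\widetilde\Lambda[\cO_\Lambda]$ be the reduced linearization of $\cO_\Lambda$, an operad in simplicial $\Lambda$-modules. Let $\cN_\Lambda$ be the operadic desuspension of its normalized chains, so that
\[H_j\cN_\Lambda(w)=\widetilde H_{j+w-1}(\cO_\Lambda(w);\Lambda).\]
Let $r\in\Lambda^\times$ act on both operads by $\psi_r=r^{1-w}(\phi_r)_*$ in arity $w$.
\end{definition}

As $w-1$ is additive under operadic composition, $\psi_r$ is an automorphism of operads. An $\cN_\Lambda$-algebra structure on a chain complex is the same as an algebra structure over the chains of $\cO_\Lambda$ on its desuspension. We make this translation without further comment.

Every monomial in the Magnus expansion of a Brunnian word involves all $w$ circles. Thus $\Br_w\subseteq\gamma_wF_w$, and the image of $\Br_w$ in $\gamma_w/\gamma_{w+1}$ lies in the multilinear part $\Lie(w)\otimes\widetilde\Z[S^1]^{\otimes w}$ of the free Lie ring. Taking this \emph{leading term} is compatible with substitution, so it gives a map of operads
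\begin{equation}\label{leading}
\cO(w)\longrightarrow\Lie(w)\otimes\Map(\widetilde\Z[S^1],\widetilde\Z[S^1]^{\otimes w}).
\end{equation}
The second factor is the coendomorphism operad of the circle, so the target is a model for the operadic suspension of $\Lie$. It acts on $U\fh$ for any simplicial Lie ring $\fh$. This action corresponds to the usual Lie structure on the normalized chains $\fh_*$.

\begin{proposition}\label{homology}
Let $w\geq2$.
\begin{itemize}
\item[(a)] The space $\cO(w)$ is $(w-2)$-connected. The map $\cO(w)\to\cO_\Lambda(w)$ is an isomorphism on homology with coefficients in $\Lambda$.
\item[(b)] $H_j\cN_\Lambda(w)=0$ for $j<0$, and~\eqref{leading} identifies $H_0\cN_\Lambda$ with $\Lie$. We write $\epsilon\colon\cN_\Lambda\to\Lie$ for the resulting map in the homotopy category of operads.
\item[(c)] $H_j\cN_\Lambda(w)$ is a free $\Lambda$-module for $j\leq w-2$.
\item[(d)] $\psi_r$ is multiplication by $r^j$ on $H_j\cN_\Lambda(w)\otimes\Q$ for all $j$, and hence on $H_j\cN_\Lambda(w)$ for $j\leq w-2$.
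\end{itemize}
\end{proposition}

\begin{proof}
The maps that collapse circles are split surjections with compatible splittings. So $\pi_*\Br_w$ is the intersection of their kernels on $\pi_*F_w$, and similarly after completion. By the Hilton--Milnor theorem~\cite{Mi}, $F_w$ is equivalent to the weak product of the spaces $\Omega S^{|z|+1}$, where $z$ runs over the basic commutators in $w$ letters and $|z|$ is the length. Therefore
\[\cO(w)\simeq\prod_z\Omega^2S^{|z|+1},\]
where $z$ now runs over the basic commutators involving every letter, and $\cO_\Lambda(w)$ is the localization of this connected $H$-space. All these $z$ have $|z|\geq w$, which gives (a).

Below degree $2(|z|-1)$ the reduced homology of $\Omega^2S^{|z|+1}$ is a single $\Z$, in degree $|z|-1$. So for $i<2(w-1)$ the group $\widetilde H_i\cO(w)$ is free on those $z$ with $|z|=i+1$. This gives (c). For $i=w-1$ these are the multilinear basic commutators, whose leading terms form a basis of $\Lie(w)$. This gives (b).

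The Lie algebra $\pi_*F_w\otimes\Q$ is free on $w$ generators of degree one. Raising the generators of $F_w^\Lambda$ to the power $r$ therefore induces $r^{i+1}$ on $\pi_{i+1}\otimes\Q$, and so $\phi_r$ induces $r^i$ on $\pi_i\cO_\Lambda(w)\otimes\Q$. The group $\cO_\Lambda(w)$ is homotopy commutative, so $\phi_r$ is an $H$-map. Its rational homology is generated by spherical classes, so $\phi_r$ induces $r^i$ on $H_i(\cO_\Lambda(w);\Q)$. This gives (d).
\end{proof}

\begin{definition}\label{def:F}
Let $\Gamma$ be a nontrivial finitely generated group of positive units of $\Lambda$, acting by $\psi$. The homotopy fixed points $\Map(E\Gamma,\widetilde\Lambda[\cO_\Lambda])^\Gamma$ form an operad in simplicial modules. Take its normalized chains, desuspend operadically, and pass to the connective cover. Call the result $\cF^\Gamma_\Lambda$. When $\Gamma$ is generated by an integer $r\geq2$ we write simply $\cF$.
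\end{definition}

Thus $\cF$ is an operad of non-negatively graded complexes of torsion-free modules, with $\cF(1)=\Lambda$. It has a map to $\cN_\Lambda$, and hence a map to $H_0\cN_\Lambda=\Lie$.

\begin{lemma}\label{fixed}
\begin{itemize}
\item[(a)] The map $\cF\to\Lie$ is surjective. For $0\leq j\leq w-3$ the kernel of $H_j\cF(w)\to H_j\Lie(w)$ is killed by $r^{j+1}-1$.
\item[(b)] The map $\cF\otimes\Q\to\Lie\otimes\Q$ is a quasi-isomorphism. The resulting section
\[\iota\colon\Lie\otimes\Q\simeq\cF\otimes\Q\longrightarrow\cN_\Q\]
of $\epsilon$ is independent of $\Lambda$ and $r$, up to homotopy.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\geq0$ there is an exact sequence
\[0\to\coker\bigl(\psi_r-1\mid H_{j+1}\cN_\Lambda(w)\bigr)\to H_j\cF(w)\to\ker\bigl(\psi_r-1\mid H_j\cN_\Lambda(w)\bigr)\to0.\]
With Proposition~\ref{homology} this gives (a) and the first claim in (b). It also shows that $\cF\otimes\Q\to\cF_\Q^{\langle r\rangle}$ is a quasi-isomorphism. Given another integer $r'$, let $\Gamma$ be generated by $r$ and $r'$. For $j>0$ it acts on $H_j\cN_\Q(w)$ through a nontrivial character, so $H^*(\Gamma;H_j\cN_\Q(w))=0$. Hence $\cF^\Gamma_\Q\to\Lie\otimes\Q$ is a quasi-isomorphism too. The map $\cF_\Q^\Gamma\to\cN_\Q$ factors through both $\cF_\Q^{\langle r\rangle}$ and $\cF_\Q^{\langle r'\rangle}$, so the two sections agree.
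\end{proof}

\section{From algebras to spaces}\label{sec:spaces}

In this section we reduce Theorem~\ref{main} to a problem about spectra. We use the language of $\infty$-categories~\cite{Lu}. For the comparison with strict algebras over operads with free symmetric group actions see~\cite{PS}.

Let $\cC$ be a pointed, presentably symmetric monoidal $\infty$-category. By a \emph{graded algebra} in $\cC$ we mean an $\cO$-algebra $Y=(Y_n)$ in graded objects of $\cC$ that is concentrated in grades $n\geq2$. The word \emph{grade} always refers to this label, never to homological degree. The free algebra on $M$ is $\bigvee_{w\geq1}\cO_w(M)$, where
\[\cO_w(M)=(\cO(w)\wedge M^{\otimes w})_{h\Sigma_w}.\]
A symmetric monoidal functor that preserves colimits induces a functor on graded algebras, and this commutes with underlying objects, free algebras and colimits.

Let $W(Y)$ denote the derived indecomposables of $Y$, which we call its \emph{cells}. The functor $W$ preserves colimits and sends the free algebra on $M$ to $M$. Given a map $K\to Y_n$, we \emph{attach cells} along it by forming the pushout of $Y$ and $*$ over the free algebra on $K$, placed in grade $n$. This leaves lower grades unchanged and replaces $Y_n$ by the cofibre of $K\to Y_n$.

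If $\cC$ is stable then every graded algebra $Y$ is the colimit of a canonical sequence $*=Y^{(1)}\to Y^{(2)}\to\cdots$ in which $Y^{(n)}\to Y$ is an equivalence in grades at most $n$. Namely, $Y^{(n)}$ is obtained from $Y^{(n-1)}$ by attaching cells along the fibre of $Y_n^{(n-1)}\to Y_n$, and this fibre is $\Sigma^{-1}W(Y)_n$.

\begin{lemma}\label{layers}
If $Y$ is a graded algebra with no cells of grade $n$, then $Y_n$ has a finite filtration whose quotients are $\cO_w(W(Y))_n$ for $2\leq w\leq n/2$.
\end{lemma}

\begin{proof}
This is the usual filtration by powers; compare~\cite{HH}. Filter $\cO$ by the right submodules $\cO^{\geq w}$ of operations of arity at least $w$, and apply the bar construction $-\circ_\cO Y$, which preserves cofibre sequences. The action of $\cO$ on $\cO^{\geq w}/\cO^{\geq w+1}$ is trivial and $\cO_w$ preserves geometric realizations, so the quotients are $\cO_w(W(Y))$. Finally, $\cO^{\geq w}\circ_\cO Y$ is trivial in grades less than $2w$.
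\end{proof}

Let $V_n=\Hom(A^n,R)$, placed in grade $n$ and homological degree $n-1$, and let $V=\bigoplus_{n\geq2}V_n$. Suppose that $\{y_i\}$ is a homogeneous basis of $I$, with $y_iy_j=\sum_k\mu_{ij}^ky_k$, and that $\{v_i\}$ is the dual basis of $V$. Quillen's construction $\LL$ is the free graded Lie algebra on $V\otimes\Q$ with differential
\begin{equation}\label{quillen}
dv_k=\frac12\sum_{i,j}\pm\mu_{ij}^k\,[v_i,v_j],
\end{equation}
with the Koszul signs. Note that $d$ preserves the grade. By~\cite{Q}, $\LL$ is a Lie model of a rational space $X_0$, and the resulting identification of $H^*(X_0;\Q)$ with $A\otimes\Q$ is multiplicative. Extending $\LL$ along $\iota$ gives a graded algebra $\iota_!\LL$ in rational spectra.

\begin{definition}\label{def:model}
Let $R\subseteq\Lambda\subseteq\Q$. A \emph{stable model} for $A$ over $\Lambda$ is a graded algebra $E$ in $\Lambda$-local spectra, together with an equivalence $E\otimes\Q\simeq\iota_!\LL$, such that each $W(E)_n$ is a wedge of $\Lambda$-local $(n-2)$-spheres whose homology is identified by this equivalence with $V_n\otimes\Lambda\subseteq V_n\otimes\Q$.
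\end{definition}

\begin{proposition}\label{realize}
If $A$ has a stable model $E$ over $R$, then $A$ is realizable by a complex with one cell for each element of a basis of $A$.
\end{proposition}

\begin{proof}
\textit{Step 1: desuspension.}
We construct graded algebras $Y^{(n)}$ in pointed spaces, whose cells in each grade $k\leq n$ form a wedge of $(k-2)$-spheres, with compatible equivalences $(\Sigma^\infty Y^{(n)})\otimes R\simeq E^{(n)}$. For $n\leq3$ the algebra $E^{(n)}$ is free, and we take $Y^{(n)}$ to be free.

Let $n\geq4$. By Proposition~\ref{homology}(a), the grade $n$ part of $\cO_w(W(Y^{(n-1)}))$ is the homotopy orbit space of a wedge of copies of $\cO(w)\wedge S^{n-2w}$, so it is $(n-w-2)$-connected. By Lemma~\ref{layers}, the space $Y_n^{(n-1)}$ is therefore $(b-1)$-connected, where $b=\lceil n/2\rceil-1\geq1$. Since $n-3\leq2b-1$, the Freudenthal suspension theorem shows that
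\[\pi_{n-3}(Y_n^{(n-1)})\longrightarrow\pi^s_{n-3}(Y_n^{(n-1)})\]
is onto. The attaching maps for $E^{(n)}$ are elements of $\pi^s_{n-3}(Y_n^{(n-1)})\otimes R$. After multiplying the basis elements of $V_n$ by units of $R$, they lift to $\pi_{n-3}(Y_n^{(n-1)})$. Attach cells along these lifts to obtain $Y^{(n)}$. Let $Y$ be the colimit, and forget its grading.
\smallskip

\noindent
\textit{Step 2: the space.}
The functor $BG\mapsto UG$, from pointed connected spaces to $\cO$-algebras, preserves limits and filtered colimits, so it has a left adjoint. This adjoint sends the free algebra on $K$ to $\Sigma^2K$. It therefore sends $Y$ to a simply connected CW complex $X$ with one $n$-cell for each basis element of $V_n$.
\smallskip

\noindent
\textit{Step 3: the cohomology.}
Let $\fh$ be a reduced simplicial Lie algebra over $\Q$ with $[\fh,[\fh,\fh]]=0$. Let $H$ be the simplicial group given by the product $x+y+\frac12[x,y]$ on $\fh$. In a group of class two a Brunnian word acts through its leading term. So the $\cO$-algebra $UH$ is the restriction of $U\fh$ along~\eqref{leading}. By adjunction, and since $\epsilon\iota$ is homotopic to the identity, there are bijections
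\begin{equation}\label{tests}
[X,BH]\cong[Y,UH]\cong[\epsilon_!\iota_!\LL,\fh_*]\cong[\LL,\fh_*]\cong[X_0,BH],
\end{equation}
natural in $\fh$. The last of these is Quillen's equivalence of homotopy categories.

Taking $\fh$ abelian gives isomorphisms $H^n(X;\Q)\cong H^n(X_0;\Q)=\Hom(V_n,\Q)$. The adjunctions are also natural in $Y$. Applying this to the map $Y^{(n)}\to Y$ and to the collapse map from $Y^{(n)}$ to the free algebra on its cells of grade $n$, we see that these isomorphisms are given by evaluation on the $n$-cells. Hence the cellular differential of $X$ is zero, and $H^n(X;R)$ corresponds to $A^n$.

It remains to compare products. For $a,b\geq2$ put $\mathfrak a=\widetilde\Q[S^{a-1}]$ and $\mathfrak b=\widetilde\Q[S^{b-1}]$, and embed $\mathfrak a\otimes\mathfrak b$ in a contractible reduced simplicial vector space $\mathfrak z$. Let $\fh=\mathfrak a\oplus\mathfrak b\oplus\mathfrak z$, where the only nonzero brackets are given by $\mathfrak a\otimes\mathfrak b\to\mathfrak z$. The two maps of Lie algebras $\mathfrak a\oplus\mathfrak b\leftarrow\fh\to\mathfrak z/(\mathfrak a\otimes\mathfrak b)$ give
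\[K(\Q,a)\times K(\Q,b)\stackrel{\simeq}{\longleftarrow}BH\longrightarrow K(\Q,a+b).\]
The composite is trivial on each factor. It is essential, because its homotopy fibre has a nonzero Whitehead product. So it represents a nonzero multiple of the cup product. By the naturality of~\eqref{tests}, the isomorphism $H^*(X;\Q)\cong H^*(X_0;\Q)$ is multiplicative. Thus $H^*(X;R)\cong A$ as algebras.
\end{proof}

\section{A model in chain complexes}\label{sec:chains}

In this section and the next we construct a stable model over a ring $\Lambda\supseteq R$. We replace $A$ and $V$ by their extensions to $\Lambda$, fix an integer $r\geq2$ that is a unit in $\Lambda$, and assume one of the following.
\begin{itemize}
\item[(S)] $I^{\ell+1}=0$ for some $\ell\geq2$, and $\ell!$ and the numbers $r^j-1$ for $1\leq j\leq\ell-2$ are units in $\Lambda$.
\item[(D)] $\Lambda=\Z_{(p)}$ and $I^2\subseteq p^{e_p}I$. Here $r=3$ if $p=2$, and $r$ is a primitive root modulo $p^2$ if $p$ is odd.
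\end{itemize}

\begin{definition}\label{def:weights}
We choose a basis $\{y_i\}$ of $I$, weights $\wt(v_i)$ for the dual basis, and ideals $\Lambda_t\subseteq\Lambda$ for $t\in\Q$. In both cases $\Lambda_t=\Lambda$ for $t\leq0$.

In case (S), choose the basis so that each of the saturated submodules $I\cap(I^k\otimes\Q)$ is spanned by basis elements. Let $\wt(v_i)$ be the largest $k$ with $y_i\in I^k\otimes\Q$, so $1\leq\wt(v_i)\leq\ell$. Put $\Lambda_t=0$ for $t>0$.

In case (D), choose any basis and give each element the weight $\lambda=1+\frac1{2p-2}$. Put $\Lambda_t=p^{\lceil t\rceil}\Lambda$ for $t>0$.
\end{definition}

Let $\cE$ be the Barratt--Eccles operad of chain complexes, so that $\cE(w)$ is the bar resolution of the trivial $\Sigma_w$-module. For an operad $\cQ$ of chain complexes with $\cQ(1)=\Lambda$, put
\[D_w(\cQ)=(\cQ(w)\otimes\cE(w))\otimes_{\Sigma_w}V^{\otimes w},\]
with differential $\partial$. Then $\bigoplus_wD_w(\cQ)$ is the free $\cQ\otimes\cE$-algebra on $V$. Each $D_w(\cQ)$ splits as a complex according to grade and total weight. It is torsion-free if $\cQ(w)$ is. By the \emph{operad degree} we mean the degree in $\cQ(w)\otimes\cE(w)$.

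\begin{definition}
A \emph{twisting} for $\cQ$ is a sequence of grade-preserving maps $\delta_w\colon V\to D_w(\cQ)$ of degree $-1$, for $w\geq2$, such that the derivation $\partial+\sum_w\delta_w$ has square zero. Equivalently, on $V$,
\begin{equation}\label{MC}
\partial\delta_w=-o_w,\qquad\text{where}\quad o_w=\sum_{a+b=w+1}\delta_a\delta_b\quad(a,b\geq2).
\end{equation}
It is \emph{admissible} if, for each basis element $v$ and each $u$, the component of $\delta_w(v)$ of total weight $u$ lies in $\Lambda_{u-\wt(v)}D_w(\cQ)$.
\end{definition}

A word of length $w$ and grade $n$ in $V$ has homological degree $n-w$. So $\delta_w$ has operad degree $w-2$ and $o_w$ has operad degree $w-3$. In particular, a map $\cQ\to\Lie$ kills $\delta_w$ for all $w\geq3$.

Suppose now that $\cQ$ is non-negatively graded and torsion-free, with a surjection $\cQ\to\Lie$. Call an arity $w\geq3$ \emph{good} if $H_j\cQ(w)\to H_j\Lie(w)$ is an isomorphism for $j\leq w-3$.

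\begin{lemma}\label{step}
Let $w$ be good. Suppose that maps $\delta_a\colon V\to D_a(\cQ)\otimes\Q$ satisfy~\eqref{MC} for $2\leq a<w$, and that $\delta_2$ lifts a multiple of $d$. If $k$ is a positive integer and $k\,o_w(v)\in D_w(\cQ)$, then $kw\,o_w(v)$ is a boundary in $D_w(\cQ)$.
\end{lemma}

\begin{proof}
The square of $\partial+\delta_2+\cdots+\delta_{w-1}$ is a derivation whose lowest term on $V$ is $o_w$, and it commutes with $\partial+\delta_2+\cdots+\delta_{w-1}$. So $o_w(v)$ is a cycle. As $w$ is good, the homology of $D_w(\cQ)$ in operad degree $w-3$ is
\[H_{w-3}(\Sigma_w;\Lie(w)\otimes V^{\otimes w}).\]
The class of $k\,o_w(v)$ in this group is torsion. This is automatic for $w\geq4$, and for $w=3$ it holds because $d^2=0$ in $\LL$. Since $\Lie(w)$ is free over $\Lambda[\Sigma_{w-1}]$, the homology of $\Sigma_{w-1}$ with the same coefficients is torsion-free. By the transfer, the class is killed by the index $w$.
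\end{proof}

In case (D) the factors $w$ in Lemma~\ref{step} accumulate. The next lemma shows that they do so at a linear rate. Write $\nu$ for the $p$-adic valuation.

\begin{lemma}\label{growth}
There is a function $g$ from the integers $w\geq2$ to the non-negative integers such that $g(2)=0$, $g(w)\leq2(w-1)/(p-1)$, and
\[g(w)\geq g(a)+g(b)+\nu(w)\qquad\text{whenever }a+b=w+1\text{ and }a,b\geq2.\]
\end{lemma}

\begin{proof}
Put $h_2(w)=w-2$, and put $h_q(w)=\max(0,\lfloor2w/q\rfloor-1)$ for $q\geq3$. Then $h_q(2)=0$ and $h_q(w)\leq2(w-1)/q$. We claim that $h_q(w)\geq h_q(a)+h_q(b)$, with strict inequality if $q$ divides $w$. The lemma then follows by taking $g=h_p+h_{p^2}+\cdots$.

The claim is clear for $q=2$, so let $q\geq3$. If $a,b\geq q/2$ then
\[h_q(a)+h_q(b)\leq\lfloor2(w+1)/q\rfloor-2.\]
This is at most $\lfloor2w/q\rfloor-1$, and it equals $2w/q-2$ if $q$ divides $w$. If instead $b<q/2$, say, then $h_q(b)=0$. As $a<w$ we have $h_q(a)\leq h_q(w)$, and $h_q(a)\leq2w/q-2<h_q(w)$ if $q$ divides $w$.
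\end{proof}

\begin{proposition}\label{twisting}
There is an admissible twisting for $\cF$ that lifts $d$.
\end{proposition}

\begin{proof}
\textit{Case (S).}
If $\mu_{ij}^k\neq0$ then $\wt(v_i)+\wt(v_j)\leq\wt(v_k)$. Since $2$ is a unit and $\cF\to\Lie$ is onto, we can lift~\eqref{quillen} to a map $\delta_2\colon V\to D_2(\cF)$ that does not increase weight. Suppose that $\delta_2,\ldots,\delta_{w-1}$ have been found and do not increase weight. Then $o_w(v)$ has total weight at most $\wt(v)\leq\ell$. If $w>\ell$ this forces $o_w(v)=0$, and we take $\delta_w=0$. If $w\leq\ell$ then $w$ is a unit, and it is good for $\cF$ by Lemma~\ref{fixed}(a). So $o_w(v)$ is a boundary by Lemma~\ref{step}. As $D_w(\cF)$ splits by grade and weight, we can solve~\eqref{MC} with $\delta_w(v)$ in the grade of $v$ and of total weight at most $\wt(v)$. The resulting twisting is admissible.
\smallskip

\noindent
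\textit{Case (D).}
We first enlarge $\cF$ so that all arities become good. Put $f(j)=\sum_{i=1}^j\nu(r^i-1)$, with $f(0)=0$. Explicitly,
\[f(j)=\sum_{k\geq0}\Bigl\lfloor\frac{j}{(p-1)p^k}\Bigr\rfloor\quad(p\text{ odd}),\qquad
f(j)=j+\Bigl\lfloor\frac j2\Bigr\rfloor+\sum_{k\geq1}\Bigl\lfloor\frac j{2^k}\Bigr\rfloor\quad(p=2).\]
Thus $f(i+j)\geq f(i)+f(j)$. Also $f(j)\leq\kappa j$, where $\kappa=p/(p-1)^2$ for odd $p$ and $\kappa=5/2$ for $p=2$. Define $\cQ\subseteq\cF\otimes\Q$ by $\cQ(w)_0=\cF(w)_0$ and
\[\cQ(w)_j=\{x\in p^{-f(j)}\cF(w)_j\mid\partial x\in p^{-f(j-1)}\cF(w)_{j-1}\}\qquad(j\geq1).\]
The superadditivity of $f$ and the Leibniz rule show that $\cQ$ is a suboperad. The $j$-cycles of $\cQ(w)$ are $p^{-f(j)}$ times those of $\cF(w)$. The cycle $p^{-f(j)}z$ bounds in $\cQ(w)$ exactly when $p^{f(j+1)-f(j)}z$ bounds in $\cF(w)$. So $H_j\cQ(w)$ is the quotient of $H_j\cF(w)$ by its elements killed by $r^{j+1}-1$. By Lemma~\ref{fixed}(a), and because $\Lie(w)$ is torsion-free, every arity $w\geq3$ is good for $\cQ$.

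Let $c=e_p$ for odd $p$ and $c=6$ for $p=2$. All the $\mu_{ij}^k$ are divisible by $2p^c$ in $\Lambda$, so $p^{-c}d$ lifts to a map $\delta_2'\colon V\to D_2(\cQ)$. By Lemmas~\ref{step} and~\ref{growth} and induction on $w$, it extends to a twisting $\{\delta_w'\}$ for $\cQ\otimes\Q$ such that $p^{g(w)}\delta'_w$ takes values in $D_w(\cQ)$. Since $\delta'_w$ has operad degree $w-2$, the map $p^{g(w)+f(w-2)}\delta_w'$ takes values in $D_w(\cF)$.

Now put $\delta_w=p^{c(w-1)}\delta_w'$. This is again a twisting, and it lifts $d$. It takes values in $p^{m}D_w(\cF)$ for the integer
\[m=c(w-1)-g(w)-f(w-2)\geq\Bigl(c-\frac2{p-1}-\kappa\Bigr)(w-1).\]
The sum $\lambda+\frac2{p-1}+\kappa$ equals $6$ for $p=2$, equals $3$ for $p=3$, and is at most $31/16$ for $p\geq5$. In each case it is at most $c$. Hence $m\geq\lambda(w-1)$, which says that the twisting is admissible.
\end{proof}

\section{A model in spectra}\label{sec:spectra}

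In this section we lift the algebra given by Proposition~\ref{twisting} from $\Lambda$ to the $\Lambda$-local sphere spectrum $\Sph_\Lambda$. We keep the hypothesis (S) or (D). Filtrations are decreasing and indexed by $\Q$, and filtered spectra are given the Day convolution product.

We use the vanishing theorem of Adams and Liulevicius~\cite[Theorem 3.4.5]{Ra} for the cohomology of the mod $p$ Steenrod algebra:
\begin{equation}\label{vanishing}
\Ext^{s,s+k}(\Fp,\Fp)=0\qquad\text{if }0<k<(2p-2)s-3.
\end{equation}

\begin{lemma}\label{sphere}
There is a filtered $E_\infty$-ring $S_\bullet$ with the following properties.
\begin{itemize}
\item[(a)] Each $S_t$ is connective, $S_t=\Sph_\Lambda$ for $t\leq0$, and $\pi_0S_t=\Lambda_t$.
\item[(b)] If $v,v_1,\ldots,v_w$ are basis elements of $V$ and $t=\sum_i\wt(v_i)-\wt(v)$, then $\pi_kS_t=0$ for $1\leq k\leq w-3$.
\end{itemize}
\end{lemma}

\begin{proof}
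\textit{Case (S).}
Take $S_t=0$ for $t>0$. If $t\leq0$ in (b), then $w\leq\wt(v)\leq\ell$. Every prime that is not invertible in $\Lambda$ exceeds $\ell$, and the first $p$-torsion in the stable stems is in degree $2p-3$. This proves (b).
\smallskip

\noindent
\textit{Case (D).}
Put
\[T_t=\Tot\bigl(\tau_{\geq t}(H\Fp^{\wedge\bullet+1})\bigr),\]
where $\tau_{\geq t}$ means $\tau_{\geq\lceil t\rceil}$. The Whitehead tower and totalization are lax symmetric monoidal, so $T_\bullet$ is a filtered $E_\infty$-ring; compare~\cite{GIKR}. For $t\leq0$, $T_t$ is the $p$-complete sphere. The spectral sequence of $T_t$ converges to $\pi_kT_t$. Its $E_2$-term is the part of the Adams $E_2$-term consisting of the groups $\Ext^{s,s+k}(\Fp,\Fp)$ with $s+k\geq t$. It vanishes for $k<0$. For $k=0$ it is part of the tower that survives in the Adams spectral sequence, so $\pi_0T_t=p^{\lceil t\rceil}\Z_p$ for $t>0$.

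If $1\leq k\leq w-3$ and $\Ext^{s,s+k}(\Fp,\Fp)\neq0$, then~\eqref{vanishing} gives
\[s+k\leq\frac{w}{2p-2}+w-3<\lambda(w-1).\]
So $\pi_kT_t=0$ for these $k$ when $t=\lambda(w-1)$, which is the value of $t$ in (b). Finally let $S_t$ be the pullback of $T_t$ along $\Sph_{(p)}\to\Sph_p^\wedge$. This replaces $p^{\lceil t\rceil}\Z_p$ by $p^{\lceil t\rceil}\Z_{(p)}$ in $\pi_0$ and changes no other homotopy group.
\end{proof}

\begin{proposition}\label{local}
Under either {\rm(S)} or {\rm(D)}, the algebra $A$ has a stable model over $\Lambda$.
\end{proposition}

\begin{proof}
Push the twisting of Proposition~\ref{twisting} forward along $\cF\to\cN_\Lambda$. This gives an $\cN_\Lambda\otimes\cE$-algebra $Z=\bigoplus_wD_w(\cN_\Lambda)$, with differential $\partial+\sum\delta_w$. The twisting lifts $d$, so by Lemma~\ref{fixed}(b) there is an equivalence
\begin{equation}\label{rational}
Z\otimes\Q\simeq\iota_!\LL
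\end{equation}
that induces the identity of $V\otimes\Q$ on cells.

Filter $Z$ by taking, in filtration $t$, the sum over $u$ of $\Lambda_{t+u}$ times the part of total weight $u$. The operations respect this filtration, and so does the differential, because the twisting is admissible. Thus $Z$ becomes a graded algebra in modules over the filtered ring $\Lambda_\bullet$. It has one free cell for each basis element $v$ of $V_n$, lying in grade $n$, degree $n-2$ and filtration $-\wt(v)$.

Truncation is a map of filtered $E_\infty$-rings $S_\bullet\to\Lambda_\bullet$. Let $J_\bullet$ be its fibre, so $J_t=\tau_{\geq1}S_t$. We construct graded algebras $E^{(n)}$ in $S_\bullet$-modules, with free cells in the same grades, degrees and filtrations, and compatible equivalences $E^{(n)}\otimes_{S_\bullet}\Lambda_\bullet\simeq Z^{(n)}$. Suppose that $E^{(n-1)}$ has been constructed. There is a fibre sequence
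\[E_n^{(n-1)}\otimes_{S_\bullet}J_\bullet\longrightarrow E_n^{(n-1)}\longrightarrow Z_n^{(n-1)}.\]
The attaching map of the cell $v\in V_n$ is an element of $\pi_{n-3}$ of the right-hand term, in filtration $-\wt(v)$. To lift it, we show that the left-hand term is $(n-3)$-connective in that filtration.

By Lemma~\ref{layers}, this term has a finite filtration whose quotients are the $\Sigma_w$-homotopy orbits of wedges of spectra of the form
\[\cO(w)\wedge S^{n-2w}\wedge J_t,\qquad t=\sum_{i=1}^w\wt(v_i)-\wt(v).\]
Here $\cO(w)$ is $(w-1)$-connective by Proposition~\ref{homology}, and $J_t$ is $(w-2)$-connective by Lemma~\ref{sphere}. As
\[(w-1)+(n-2w)+(w-2)=n-3,\]
the claim follows. Attaching cells along the lifts gives $E^{(n)}$.

Take the colimit over $n$ and forget the filtration. The result is a graded algebra $E$ in $\Lambda$-local spectra, whose cells are wedges of $\Lambda$-local spheres and which satisfies $E\wedge H\Lambda\simeq Z$. With~\eqref{rational} it is a stable model.
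\end{proof}

\section{Spaces with prescribed cohomology}\label{sec:main}

In this section we prove the results stated in the Introduction and apply them to orders in the cohomology of a product of spheres.

\begin{proof}[Proof of Theorem~\ref{main}]
If $I^2=0$, take a wedge of spheres. If $R=\Q$, then $\iota_!\LL$ is a stable model and Proposition~\ref{realize} applies. So assume neither holds, and let $\mathcal P$ be the set of primes that are not invertible in $R$.

For each $p\in\mathcal P$, Proposition~\ref{local} gives a stable model over $\Z_{(p)}$. Indeed, either (D) holds, or $A$ has cup length $\ell$ with $2\leq\ell<p$. In the second case (S) holds with $r$ a primitive root modulo $p$.

Suppose that $\mathcal P$ is infinite. Since $I^2\neq0$, the inclusion $I^2\subseteq pI$ holds for only finitely many $p\in\mathcal P$, so $A$ has finite cup length $\ell$. Put $M=\ell!\prod_{j=1}^\ell(2^j-1)$. Then (S) holds over $R[1/M]$ with $r=2$.

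Whether $\mathcal P$ is finite or not, we obtain finitely many rings $\Lambda^1,\ldots,\Lambda^k$ whose sets of non-invertible primes partition $\mathcal P$, and a stable model $E^i$ over each $\Lambda^i$. Let $E$ be the fibre product of the maps
\[E^i\longrightarrow E^i\otimes\Q\simeq\iota_!\LL\]
in graded algebras in spectra. It is $R$-local. Since $\Lambda^i\otimes\Lambda^j=\Q$ for $i\neq j$, we have $E\otimes\Lambda^i\simeq E^i$. The functor $W$ commutes with localization, so $W(E)_n$ is the fibre product of the spectra $W(E^i)_n$ over their common rationalization. It is therefore bounded below, and its homology is $\bigcap_iV_n\otimes\Lambda^i=V_n$, concentrated in degree $n-2$. So it is a wedge of $R$-local spheres. Thus $E$ is a stable model over $R$, and Proposition~\ref{realize} completes the proof.
\end{proof}

The sharpness statements rest on a classical example.

\begin{example}\label{truncated}
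The algebra $\Fp[x]/(x^{p+1})$ with $|x|=2p+2$ is not the mod $p$ cohomology of a space. For odd $p$ we would have $x^p=P^{p+1}x=P^1P^px$, but $P^px$ lies in a degree in which the algebra is zero. For $p=2$ use the relation $Sq^6=Sq^2Sq^4+Sq^5Sq^1$ in the same way.
\end{example}

\begin{proof}[Proof of Corollary~\ref{scaling}]
If $\ell!$ is invertible in $R$, then $I^p=0$ for every non-invertible prime $p$, and Theorem~\ref{main} applies. If some prime $p\leq\ell$ is not invertible, then $R[x]/(x^{p+1})$ with $|x|=2p+2$ is not realizable, by Example~\ref{truncated}. This proves (a).

The ideal $I'=N_\ell I$ of $\Z\oplus N_\ell I$ satisfies $(I')^2\subseteq N_\ell I'$, and $(I')^p=0$ for $p>\ell$. So Theorem~\ref{main} gives (b).

For (c), let $p\leq\ell$ and take $A=\Z[x]/(x^{p+1})$ with $|x|=2p+2$. If $p$ does not divide $N$, then the mod $p$ reduction of $\Z\oplus NI$ is the algebra in Example~\ref{truncated}.
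\end{proof}

Finally we return to the rings in~\cite{SST}. An \emph{order} in $H^*(S^{d_1}\times\cdots\times S^{d_m};\Q)$ is a graded $R$-subalgebra that is a full lattice in each degree. The weighted sphere product algebra $A(\mathfrak c)$ of a coefficient sequence $\mathfrak c$ is one example. It has a basis $\{a_\sigma\}$ indexed by the subsets of $\{1,\ldots,m\}$. If $\sigma$ and $\tau$ are disjoint then
\[a_\sigma a_\tau=\pm\frac{\mathfrak c_{\sigma\cup\tau}}{\mathfrak c_\sigma\mathfrak c_\tau}\,a_{\sigma\cup\tau},\]
and otherwise $a_\sigma a_\tau=0$. Every order has cup length $m$, so Theorem~\ref{main} gives the following.

\begin{corollary}\label{orders}
Let $d_1,\ldots,d_m\geq2$. An order in $H^*(S^{d_1}\times\cdots\times S^{d_m};\Q)$ is realizable if $I^2\subseteq N_mI$. In particular, every order is realizable if $m!$ is invertible in $R$. Also, $A(\mathfrak c)$ is realizable over $\Z$ whenever $N_m\mathfrak c_\sigma\mathfrak c_\tau$ divides $\mathfrak c_{\sigma\cup\tau}$ for all disjoint nonempty $\sigma$ and $\tau$, whether or not $\mathfrak c$ comes from a power sequence.\qed
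\end{corollary}

\end{document}
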